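\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremst}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\mean}{\frac{1}{|K^r|}\int_{K^r}}
\newcommand{\dbL}{d_{\mathrm{bL}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ddiv}{div}

\title{Sharp stability of boundary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

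\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the modulus of continuity of
the map that sends a compact subset of $\R^n$ to its \emph{boundary
measure} at scale $r$, from the Hausdorff distance to any Wasserstein
distance. The formula holds for all values of the scale, the diameter,
the noise level, the ambient dimension and the intrinsic (doubling)
dimension $k$ of the set. In particular, the local H\"older constant in
the stability theorem of Chazal, Cohen-Steiner and M\'erigot is
$O(\sqrt{kr})$, whatever the ambient dimension and the diameter, and
this is optimal. The proof rests on a growth estimate for the volume
of offsets, which also shows that boundary measures can be computed
with approximate nearest neighbours.
\end{abstract}

\section*{Introduction}

\textbf{Motivations and previous work.}
Let $K\subseteq\R^n$ be compact, let $K^r$ be the set of points within
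distance $r$ of $K$, and let $|K^r|$ be its volume. The \emph{boundary
measure} $\beta_{K,r}$ is the law of the projection on $K$ of a uniform
random point of $K^r$. We also write $\mu_{K,r}=|K^r|\,\beta_{K,r}$.
Chazal, Cohen-Steiner and M\'erigot \cite{CCM} introduced these measures
in order to recover sharp features and Federer's curvature measures
\cite{Fed} from noisy samples. Their main theorem says that
\begin{equation}\label{eq:old}
\dbL(\mu_{K,r},\mu_{K',r})\le
C(n)\,\mathcal N(K,r-\eps)\,r^n\,(r+\diam K)\sqrt{\eps/r}
\end{equation}
when $\eps=d_H(K,K')$ is less than $\min(\diam K,r,r^2/\diam K)$. Here
$\dbL$ is the bounded-Lipschitz distance and $\mathcal N$ a covering
number. They also show that the exponent $1/2$ is optimal in the
underlying estimate on projections.

Another proof, with a smaller exponent, was given in \cite{Mer}. Rates
$\sqrt\eps$ are also known for offsets of sets with positive $\mu$-reach
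\cite{CCLT} and for support measures of convex bodies \cite{HS}, and
intrinsic volumes can be estimated at a linear rate under regularity
assumptions \cite{CC}. Related bounds on gradients of convex functions
appear in optimal transport \cite{DM,CDM}. The constants in these
results depend on $n$. To our knowledge, \eqref{eq:old} has remained the
reference bound for arbitrary compact sets. It says little about the
situation that motivates the Monte-Carlo algorithm of \cite{CCM},
namely a set of low intrinsic dimension in a space of high dimension.

\medskip
\textbf{The modulus of continuity of boundary measures.}
We measure intrinsic dimension by a packing condition, which amounts to
a bound on the doubling dimension (definition \ref{def:dim}). Every
subset of $\R^n$ has intrinsic dimension at most $n$, so that the case
$k=n$ below covers all compact sets. Throughout, $2\le k\le n$ are
integers, $r,D,\eps$ are positive numbers, $1\le q<\infty$, and
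\begin{equation}\label{eq:param}
\rho=\min\Big(D,\ r\sqrt{k/n}\Big),\qquad
t=\min\Big(1,\ \frac{\sqrt{kn}\;\eps}{\rho}\Big).
\end{equation}
The letters $c,C$ denote positive \emph{absolute} constants, which may
change from line to line. We consider compact sets $K,K'\subseteq\R^n$
such that
\begin{equation}\tag{H}\label{H}
K\text{ has intrinsic dimension at most }k,\quad \diam K\le D,\quad
d_H(K,K')\le\eps .
\end{equation}
Nothing else is assumed about $K'$. Our main result is the following.

\begin{theoremst}[\ref{th:main}]
The supremum $\omega$ of the Wasserstein distance
$\W_q(\beta_{K,r},\beta_{K',r})$ over all pairs satisfying \eqref{H}
obeys
$$c\,\big(\eps+\rho\sqrt t+D\,t^{1/q}\big)\le\omega\le
C\,\big(\eps+\rho\sqrt t+D\,t^{1/q}\big).$$
\end{theoremst}

For $q=1$ this gives, with no restriction on $\eps$,
$$\W_1(\beta_{K,r},\beta_{K',r})\le
C\Big(\sqrt{kr\eps}+\eps+\frac{nD}{r}\,\eps\Big).$$
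The ambient dimension and the diameter thus disappear from the H\"older
term. They survive only in a term linear in $\eps$, where they are
needed even if $K$ has two points. The optimal H\"older exponent for
$\W_q$ is $\min(1/2,1/q)$. The upper bound comes from two results of
independent interest.

\begin{theoremst}[\ref{th:growth}]
If $K$ has intrinsic dimension at most $k$, then $r\mapsto
|K^r|/r^{n-Ck}$ is nondecreasing on $(0,\infty)$.
\end{theoremst}

\begin{theoremst}[\ref{th:proj}]
Under \eqref{H}, the projections on $K$ and $K'$ satisfy
$$\mean\nr{p_K-p_{K'}}^2\le C\,(kr\eps+\eps^2).$$
\end{theoremst}

The first is a converse to the classical fact that $|K^r|/r^n$ is
nonincreasing \cite{Kne,Nay}. It also yields an error bound for
approximate nearest neighbours (proposition \ref{prop:ann}), a question
left open in \cite[\S1]{CCM}. Finally, when $K'$ has low intrinsic
dimension too, we obtain a bound in which $n$ and $r$ appear only
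through the length $\rho$ (theorem \ref{th:both}).

Several ideas are borrowed. The convex potential of $p_K$ and the
reduction to projections come from \cite{CCM}. Comparing gradients of
convex functions by integration by parts is a known device, used for
instance in \cite{DM}. The combination of a net with local Gaussian
widths is modelled on Mourtada's analysis of the Wills functional
\cite{Mou}, and the divergence of an exponentially weighted mean is used
as in Leung and Barron \cite{LB}.

\medskip
\textbf{Outline.} Section 1 contains the definitions and reduces the
problem to projections. Theorems \ref{th:growth} and \ref{th:proj} are
proved in sections 2 and 3. Section 4 constructs the extremal sets, and
section 5 derives the stability theorems.

\section{Boundary measures and intrinsic dimension}

\begin{notations}
Compact sets are nonempty, $|A|$ is the Lebesgue measure of $A$, and
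$B_b$ is the closed ball of radius $b$ centred at the origin. We write
$d_K$ for the distance to $K$, so that $K^r=\{d_K\le r\}$ and
$d_H(K,K')=\nr{d_K-d_{K'}}_\infty$. Almost every $x$ has a unique nearest
point $p_K(x)\in K$, and $\nabla d_K^2(x)=2(x-p_K(x))$ there. The level
sets $\{d_K=r\}$, $r>0$, are negligible.
\end{notations}

\begin{definition}\label{def:dim}
A set $K$ has \emph{intrinsic dimension at most $k$} if, for all
$0<a\le b$, a closed ball of radius $b$ contains at most $(3b/a)^k$
points of $K$ with mutual distances at least $a$.
\end{definition}

\begin{examples}
\begin{enumerate}
\item Any subset of a $k$-dimensional affine subspace qualifies, by
comparison of volumes.
\item So does any cloud of at most $3^k$ points.
\item Suppose that every subset of $K$ is covered by $2^m$ sets of at
most half its diameter. Iterating bounds the number of points in the
definition by $(4b/a)^m$, so that any $k\ge2m$ is admissible.
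\end{enumerate}
\end{examples}

\subsubsection*{Wasserstein distances and projections}

The distance $\W_q(\mu,\nu)$ is the infimum of $(\E\nr{X-Y}^q)^{1/q}$
over random variables with laws $\mu$ and $\nu$. The distance
$\dbL(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over
functions with $\mathrm{Lip}f+\nr f_\infty\le1$. The next lemma is the
standard contraction argument along normal segments; compare \cite{Mer}.

\begin{lemma}\label{lem:kneser}
For $0<s<1$, let $\Gamma_s$ be the compact set of those $x\in K^r$ for
which some $y\in K$ satisfies
\begin{equation}\label{eq:gap}
\nr{x-z}^2-\nr{x-y}^2\ge s\nr{z-y}^2\qquad\text{for all }z\in K.
\end{equation}
Then $|\Gamma_s|\ge(1-s)^n|K^{r/(1-s)}|$. In particular $|K^r|/r^n$ is
nonincreasing in $r$.
\end{lemma}

\begin{proof}
For $u\in K^{r/(1-s)}$ choose a nearest point $y=y(u)$ in $K$, and put
$f(u)=(1-s)u+sy\in K^r$. The left side of \eqref{eq:gap} is affine in
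$x$, nonnegative at $x=u$, and equal to $\nr{z-y}^2$ at $x=y$. Hence
$f(u)\in\Gamma_s$. Nearest points satisfy $\sca{y(u)-y(u')}{u-u'}\ge0$,
so $\nr{f(u)-f(u')}\ge(1-s)\nr{u-u'}$. Thus $K^{r/(1-s)}$ is the image
of a subset of $\Gamma_s$ by a $(1-s)^{-1}$-Lipschitz map.
\end{proof}

\begin{corollary}\label{cor:coupling}
Assume \eqref{H}. The total variation distance $\tau$ between the
uniform laws on $K^r$ and $K'^r$ is at most $\min(1,n\eps/r)\le t$, and
$$\W_q(\beta_{K,r},\beta_{K',r})^q\le
\mean\nr{p_K-p_{K'}}^q+(D+\eps)^q\,\tau .$$
\end{corollary}

\begin{proof}
We have $1-\tau=|K^r\cap K'^r|/\max(|K^r|,|K'^r|)$. If $\eps<r$, the
intersection contains both $K^{r-\eps}$ and $K'^{r-\eps}$, and the lemma
gives $1-\tau\ge(1-\eps/r)^n\ge1-n\eps/r$. Now couple uniform points
$X\in K^r$ and $X'\in K'^r$ so that $X\ne X'$ with probability $\tau$.
On that event use $\nr{p_K(X)-p_{K'}(X')}\le D+\eps$.
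\end{proof}

\section{The volume of $K^r$ grows at least like $r^{n-Ck}$}

The function $\frac12(\nr x^2-d_K(x)^2)=\max_{y\in K}(\sca xy-\frac12\nr
y^2)$ is convex, and its gradient is $p_K$. Its distributional Laplacian
is therefore a nonnegative Radon measure $\Lambda_K$. For every
Lipschitz function $\varphi$ with compact support,
\begin{equation}\label{eq:lap}
\int\varphi\,d\Lambda_K=-\int\sca{\nabla\varphi}{p_K}
=n\int\varphi+\int\sca{\nabla\varphi}{x-p_K}.
\end{equation}
This section is devoted to the following estimate.

\begin{theorem}\label{th:growth}
If $K$ has intrinsic dimension at most $k$ and diameter at most $D$,
then for every $r>0$,
\begin{equation}\label{eq:growth}
\frac{\Lambda_K(K^r)}{|K^r|}\le C\min\Big(k,\frac{D\sqrt{kn}}r\Big)
=C\,\frac{\rho\sqrt{kn}}r .
\end{equation}
Moreover $r\mapsto|K^r|/r^{n-Ck}$ is nondecreasing.
\end{theorem}

Both sides of \eqref{eq:growth} are invariant under dilations, so we
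may use the \emph{normalisation}
$$r^2=n,\qquad R^2=n+2 .$$
Then $\rho=\min(D,\sqrt k)$, $|B_R|\le e|B_r|$, and $|K^R|\le e|K^r|$ by
lemma \ref{lem:kneser}.

Call a compact set $A$ \emph{$(\nu,b)$-small} if $0\in A\subseteq B_b$
and, for all $0<a\le b$, it is covered by at most $(3b/a)^\nu$ balls of
radius $a$. For $y\in K$, the set $(K-y)\cap B_b$ is $(k,b)$-small. We
write $h_A(x)=\max_{y\in A}\sca xy$, which is nonnegative if $0\in A$.

\begin{lemma}\label{lem:exp}
Let $A$ be $(\nu,b)$-small with $b\le2\sqrt n$, and let $A'$ be
$(\nu,b')$-small. With an absolute constant $C_0$, for all
$\lambda\ge0$,
$$\int_{A^R}e^{\lambda h_{A'}(x)}\,dx\le
|B_R|\exp\big(C_0(\nu+b^2+\lambda^2b'^2)\big).$$
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector. We use two classical facts
\cite[chapters 5 and 13]{BLM}. Dudley's entropy bound gives
$$\E h_A(g)\le C\int_0^b\sqrt{\nu\log(3b/a)}\,da\le Cb\sqrt\nu .$$
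Gaussian concentration gives $\E e^{\lambda(f(g)-\E f(g))}\le
e^{\lambda^2b^2/2}$ for every $b$-Lipschitz function $f$, such as $h_A$.
Put $\theta=g/\nr g$ and $\xi=\sqrt n\,\theta$. The norm $\nr g$ is
independent of $\theta$ and has mean at least $\sqrt{n/2}$. By Jensen's
inequality,
\begin{equation}\label{eq:sph}
\E e^{\lambda h_A(\xi)}\le\E e^{\sqrt2\lambda h_A(g)}\le
e^{C(\nu+\lambda^2b^2)},
\end{equation}
and likewise for $A'$. A point of $A^R$ with direction $\theta$ has norm
at most $R+h_A(\theta)\le4\sqrt n$. In polar coordinates, the integral
is therefore at most
$$|B_R|\,\E\Big[\big(1+h_A(\theta)/R\big)^ne^{4\lambda h_{A'}(\xi)}\Big]
\le|B_R|\,\E e^{h_A(\xi)+4\lambda h_{A'}(\xi)}.$$
The Cauchy--Schwarz inequality and \eqref{eq:sph} finish the proof.
\end{proof}

Let $y_1,\dots,y_M$ be a maximal family of points of $K$ with mutual
distances at least $\sqrt k$. Let $E_i$ be the set of $x\in K^R$ for
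which $i$ is the first index with $\nr{p_K(x)-y_i}\le\sqrt k$. These
sets partition $K^R$ up to a null set. For $x\in E_i$ define
$$H(x)=\max_{z\in K}\Big(\sca{x-y_i}{z-y_i}-\tfrac14\nr{z-y_i}^2\Big)\ge0 .$$
Expanding the square gives, for $x\in E_i$ and $z\in K$,
\begin{equation}\label{eq:H}
\tfrac12\nr{x-z}^2\ge\tfrac12\nr{x-y_i}^2+\tfrac14\nr{z-y_i}^2-H(x).
\end{equation}
At most $(3l)^k$ of the points $y_j$ lie within $l\sqrt k$ of $y_i$.
Since $\sum a_l^k\le(\sum a_l)^k$ for nonnegative numbers $a_l$,
\begin{equation}\label{eq:sum}
\sum_je^{-\nr{y_j-y_i}^2/24}\le
\sum_{l\ge1}\big(3l\,e^{-(l-1)^2/24}\big)^k\le e^{Ck}.
\end{equation}

\begin{lemma}\label{lem:H}
One has $M|B_R|\le e^{Ck}|K^R|$ and $\int_{K^R}H\le Ck|K^R|$.
\end{lemma}

\begin{proof}
Two balls of radius $R$ with centres at distance $u$ intersect inside a
ball of radius $(R^2-u^2/4)_+^{1/2}$, whose volume is at most
$e^{-u^2/24}|B_R|$. Let $f$ be the sum of the indicator functions of the
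balls $y_i+B_R\subseteq K^R$. By \eqref{eq:sum},
$$(M|B_R|)^2=\Big(\int f\Big)^2\le|K^R|\int f^2\le|K^R|\,e^{Ck}M|B_R| .$$
This is the first claim. Next fix $i$ and put $A_l=(K-y_i)\cap
B_{l\sqrt k}$. Then $E_i\subseteq y_i+A_1^R$, and on $E_i$,
$$H(x)\le\max_{l\ge1}\big(h_{A_l}(x-y_i)-(l-1)^2k/4\big).$$
With $\gamma=1/(8C_0)$, lemma \ref{lem:exp} yields
$$\int_{E_i}e^{\gamma H}\le|B_R|\sum_{l\ge1}
\exp\Big(k\big[2C_0+\tfrac\gamma8l^2-\tfrac\gamma4(l-1)^2\big]\Big)
\le e^{Ck}|B_R| .$$
Summing over $i$ gives $\int_{K^R}e^{\gamma H}\le e^{Ck}|K^R|$. The
second claim follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:growth}]
Write $p=p_K(x)$ and $\psi=\min(1,\frac12(R^2-d_K^2)_+)$. Then $\psi=1$
on $K^r$. Almost everywhere, $\nabla\psi$ equals $p-x$ on $K^R\setminus
K^r$ and vanishes elsewhere. For any smooth vector field $F$,
\eqref{eq:lap} and an integration by parts give
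\begin{equation}\label{eq:F}
\Lambda_K(K^r)\le\int\psi\,d\Lambda_K=
\int_{K^R\setminus K^r}\sca{x-p}{p-F}+\int\psi\ddiv F .
\end{equation}

Suppose first that $D\le\sqrt k$. Translate $K$ so that it contains $0$,
and take $F=0$. Then $\Lambda_K(K^r)\le\int_{K^R}h_K$. Apply lemma
\ref{lem:exp} with $A=A'=K$ and $\lambda=\sqrt k/D$. Since
$|B_R|\le|K^R|$, Jensen's inequality bounds the mean of $h_K$ on $K^R$
by $3C_0D\sqrt k$. This is \eqref{eq:growth} in that case.

If $D>\sqrt k$, we smooth the projection by exponential weights:
$$F(x)=\sum_j\pi_j(x)\,y_j,\qquad
\pi_j(x)=\frac{e^{-\nr{x-y_j}^2/2}}{\sum_le^{-\nr{x-y_l}^2/2}} .$$
For $x\in E_i$ put $Q=\sum_j\pi_j\nr{y_j-y_i}^2$ and
$S=\sum_j\pi_j\log(1/\pi_j)$. Since $\nabla\pi_j=\pi_j(y_j-F)$, we have
$\ddiv F=\sum_j\pi_j\nr{y_j-F}^2\le Q$. By \eqref{eq:H},
\begin{equation}\label{eq:pi}
\log(1/\pi_j)\ge\tfrac12\nr{x-y_j}^2-\tfrac12\nr{x-y_i}^2
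\ge\tfrac14\nr{y_j-y_i}^2-H ,
\end{equation}
so that $S\ge Q/4-H$. On the other hand, the concavity of the logarithm
and \eqref{eq:sum} give
$$S-Q/8=\sum_j\pi_j\log\frac{e^{-\nr{y_j-y_i}^2/8}}{\pi_j}\le Ck .$$
Hence $Q\le8H+Ck$ and $S\le H+Ck$. Finally, the first inequality in
\eqref{eq:pi} and \eqref{eq:H} with $z=p$ show that
$$\sca{x-p}{p-y_j}\le\tfrac12\nr{x-y_j}^2-\tfrac12\nr{x-p}^2
\le\log(1/\pi_j)+H .$$
Thus $\sca{x-p}{p-F}\le S+H$. By \eqref{eq:F} and lemma \ref{lem:H},
$$\Lambda_K(K^r)\le\int_{K^R}(Q+S+H)\le Ck|K^r| ,$$
which completes the proof of \eqref{eq:growth}.

We now drop the normalisation. The increasing function $V(r)=|K^r|$ is
locally Lipschitz on $(0,\infty)$ by lemma \ref{lem:kneser}. Take
$\varphi=\min(1,(r+h-d_K)_+/h)$ in \eqref{eq:lap} and let
$h\downarrow0$. This gives $\Lambda_K(K^r)=nV(r)-rV'(r)$ wherever $V$ is
differentiable. Hence $rV'(r)\ge(n-Ck)V(r)$ almost everywhere, which is
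the last assertion.
\end{proof}

\section{The H\"older constant of $K\mapsto p_K$ is intrinsic}

Put $w=\frac12(d_K^2-d_{K'}^2)$ and
$u=\frac12(d_K^2+d_{K'}^2)=d_K^2-w$. Almost everywhere,
\begin{equation}\label{eq:uw}
\nabla w=p_{K'}-p_K,\qquad
\sca{\nabla u}{\nabla w}=\nr{x-p_K}^2-\nr{x-p_{K'}}^2=2w .
\end{equation}
If $\varphi\ge0$ is Lipschitz with compact support, \eqref{eq:lap} gives
\begin{equation}\label{eq:one}
\int\sca{\nabla\varphi}{\nabla w}
=\int\varphi\,d\Lambda_K-\int\varphi\,d\Lambda_{K'}
\le\int\varphi\,d\Lambda_K .
\end{equation}
Because of \eqref{eq:one}, no bound on $\Lambda_{K'}$ is needed. Because
of \eqref{eq:uw}, a cut-off that depends only on $u$ produces an error
of order $\eps^2$.

\begin{proposition}\label{prop:energy}
Let $d_H(K,K')\le\eps\le r/n$ and put $r_j=(1+j/n)r$. Then
$$\int_{K^r}\nr{p_K-p_{K'}}^2\le
6r\eps\,\Lambda_K(K^{r_3})+18n\eps^2|K^{r_3}| .$$
\end{proposition}

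\begin{proof}
Let $\chi$ be equal to $1$ up to $r_1^2$, to $0$ from $r_2^2$ on, and
affine in between. Then $|\chi'|\le n/(2r^2)$, and $\chi(u)=1$ on $K^r$.
Where $u\le r_2^2$ we have $d_K\le r_2+\eps\le r_3$ and
$|w|\le\eps\sqrt u\le\delta$, with $\delta=3r\eps$. So
$\varphi=(w+\delta)\chi(u)$ takes its values in $[0,2\delta]$ and
vanishes outside $K^{r_3}$. By \eqref{eq:uw} and \eqref{eq:one},
$$\int\chi(u)\nr{\nabla w}^2+\int2w(w+\delta)\chi'(u)
\le2\delta\,\Lambda_K(K^{r_3}).$$
The second integrand is at most $2\delta^2n/r^2=18n\eps^2$ in absolute
value.
\end{proof}

\begin{theorem}\label{th:proj}
Under \eqref{H},
$$\mean\nr{p_K-p_{K'}}^2\le C\big(\rho\sqrt{kn}\,\eps+\eps^2\big)
\le C\,(kr\eps+\eps^2).$$
\end{theorem}

\begin{proof}
If $\sqrt{kn}\,\eps\le\rho$, then $\eps\le r/n$ and
$n\eps^2\le\rho\sqrt{kn}\,\eps$. The bound follows from proposition
\ref{prop:energy}, theorem \ref{th:growth} at scale $r_3$, and
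$|K^{r_3}|\le e^3|K^r|$. If $\sqrt{kn}\,\eps>\rho=D$, it follows from
$\nr{p_K-p_{K'}}\le D+\eps$.

In the remaining case $\rho\sqrt{kn}=kr$ and $\eps>r/n$. Normalise as in
section 2, so that $r\eps>1$. For $x\in E_i\cap K^r$ choose $z\in K$
within $\eps$ of $p_{K'}(x)$. Then $\nr{x-z}\le d_K(x)+2\eps$ and
$\nr{x-y_i}\ge d_K(x)$, so \eqref{eq:H} gives
$\frac14\nr{z-y_i}^2\le H(x)+2\eps(r+\eps)$. Moreover
$\nr{p_K(x)-p_{K'}(x)}\le\sqrt k+\nr{z-y_i}+\eps$. By lemma \ref{lem:H}
the mean square is at most $C(k+r\eps+\eps^2)\le C(kr\eps+\eps^2)$.
\end{proof}

\subsubsection*{Approximate nearest neighbours}

\begin{proposition}\label{prop:ann}
Let $K$ have intrinsic dimension at most $k$ and let $0<\eta\le1$. Let
$\tilde p:K^r\to K$ be a measurable map with $\nr{x-\tilde
p(x)}\le(1+\eta)d_K(x)$, and let $\tilde\beta$ be the image by $\tilde p$
of the uniform law on $K^r$. Then
$$\W_1(\tilde\beta,\beta_{K,r})\le\mean\nr{\tilde p-p_K}\le Cr\sqrt{k\eta}.$$
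\end{proposition}

\begin{proof}
Lemma \ref{lem:kneser} and theorem \ref{th:growth} give
$|\Gamma_s|\ge(1-s)^m|K^r|\ge(1-ms)|K^r|$, with $m=Ck\ge1$. For
$x\in\Gamma_s$ the point $y$ in \eqref{eq:gap} is $p_K(x)$, and taking
$z=\tilde p(x)$ gives $s\nr{\tilde p-p_K}^2\le3\eta r^2$. Hence the
proportion of $K^r$ where $\nr{\tilde p-p_K}>\lambda$ is at most
$\min(1,3m\eta r^2/\lambda^2)$. Integrate over $\lambda>0$.
\end{proof}

\section{Random point clouds are extremal}

To move mass, we thicken one part of a point cloud. For two finite sets
$Y,Z$, the points of $Z^r$ that change sides when $Y$ is thickened form
the set
$$T(Y,Z)=\{x\in Z^r\,;\ d_Z(x)<d_Y(x)<d_Z(x)+\eps\},$$
which we take to be empty if $Y$ or $Z$ is.

\begin{lemma}\label{lem:thick}
Let $Y,Z$ be nonempty finite sets at distance at least $\ell>\eps$ from
each other. Put $K=Y\cup Z$ and $K'=Y^\eps\cup Z$. Then
$\mu_{K',r}(Z)\le\mu_{K,r}(Z)-|T(Y,Z)|$. The number
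$m=\beta_{K,r}(Z)-\beta_{K',r}(Z)$ satisfies
$$m\ge|T(Y,Z)|/|K^r|,\qquad
\W_q(\beta_{K,r},\beta_{K',r})\ge(\ell-\eps)\,m^{1/q}.$$
\end{lemma}

\begin{proof}
The numbers $\mu_{K,r}(Z)$ and $\mu_{K',r}(Z)$ are the volumes of
$Z^r\cap\{d_Z<d_Y\}$ and $Z^r\cap\{d_Z+\eps<d_Y\}$. Together with
$|K'^r|\ge|K^r|$, this gives the first two inequalities. Any transport
plan has to carry a mass at least $m$ from $Z$ to $Y^\eps$.
\end{proof}

\begin{proposition}\label{prop:random}
For every $b\in[\sqrt t,1]$ there are nonempty finite subsets $Y,Z$ of a
$k$-dimensional subspace of $\R^n$, at distance at least $c\rho b$ from
each other, such that $\diam(Y\cup Z)\le D$ and
$$|T(Y,Z)|\ge c\,\frac t{b^2}\,|(Y\cup Z)^r| .$$
\end{proposition}

\begin{proof}
Normalise as in section 2. The points will lie on the sphere $\Sigma$ of
radius $a=\rho/4\le\sqrt k/4$ centred at the origin of
$\R^k\times\{0\}$. Write almost every $x\in\R^n$ as $(s\theta,z)$, with
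$s>0$, $\theta\in S^{k-1}$ and $z\in\R^{n-k}$. For $\eta\in S^{k-1}$,
\begin{equation}\label{eq:dist}
\nr{x-a\eta}^2=(s-a)^2+\nr z^2+sa\nr{\theta-\eta}^2 .
\end{equation}
Let $\Omega(\alpha)=\{x\,;\ (s-a)^2+\nr z^2+sa\alpha^2\le r^2\}$ and
$G(\alpha)=|\Omega(\alpha)|$. The function $G$ is continuous and
nonincreasing.

\smallskip
\textbf{Step I: typical points.}
The set $\Omega(1)$ contains the ball of radius $\sqrt{n-a^2}\ge3r/4$
centred at $0$. Hence $G(1)\ge e^{-k}|B_r|$. Also the set
$\{d_\Sigma<r/8\}\subseteq B_{3r/8}$ has volume at most
$2^{-n}G(1)\le G(1)/4$. Apply lemma \ref{lem:exp} with $\lambda=1$ and
$A=A'$ the ball of radius $\sqrt k$ of $\R^k$. Since
$\Omega(0)\subseteq A^R$, we get
$\int_{\Omega(0)}e^{\sqrt k\,s}\,dx\le e^{Ck}G(1)$. Consequently
\begin{equation}\label{eq:G}
G(0)\le e^{Ck}G(1),
\end{equation}
and there is an absolute constant $L\ge1$ such that
$|\Omega(0)\cap\{s>L\sqrt k\}|\le G(1)/4$. The set $U=\{s\le L\sqrt k,\
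d_\Sigma\ge r/8\}$ therefore satisfies
\begin{equation}\label{eq:U}
|U\cap\Omega(\alpha)|\ge G(\alpha)/2\qquad(0\le\alpha\le1).
\end{equation}

\smallskip
\textbf{Step II: choice of the spacing.}
Let $\sigma(\alpha)$ be the normalised measure of the cap
$\{\eta\in S^{k-1};\ \nr{\eta-\theta}\le\alpha\}$ of radius $\alpha$. Its
derivative is proportional to $\alpha^{k-2}(1-\alpha^2/4)^{(k-3)/2}$. This
is $\alpha^{k/2-1}$ times the function
$[\alpha(1-\alpha^2/4)]^{k/2-1}(1-\alpha^2/4)^{-1/2}$, which increases on
$(0,1]$. Hence
\begin{equation}\label{eq:cap}
\sigma(\alpha)/\alpha^{k/2}\ \text{ is nondecreasing on }(0,1].
\end{equation}
Let $\alpha_0$ maximise $G\sqrt\sigma$ on $[0,b/2]$. By \eqref{eq:G},
$\sigma(\alpha_0)\ge e^{-Ck}\sigma(b/2)$, so \eqref{eq:cap} gives
$\alpha_0\ge cb$. By maximality and the monotonicity of $G$,
\begin{equation}\label{eq:reg}
G(\alpha)\le G(\alpha_0)\max\Big(1,\sqrt{\sigma(\alpha_0)/\sigma(\alpha)}\Big)
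\qquad(\alpha>0).
\end{equation}

\smallskip
\textbf{Step III: the cloud.}
Let $P,P'$ be independent uniform Poisson processes on $S^{k-1}$, each
with one point on average in a cap of radius $\alpha_0$. Put $Y=aP$. Let
$Z$ consist of the points of $aP'$ at distance at least $a\alpha_0/4$
from $Y$. Note that $a\alpha_0/4\ge c\rho b$.

For a fixed $\theta$, let $\alpha_P$ be the distance from $\theta$ to
$P$, with $G(\alpha_P)=0$ if $P$ is empty. For $0<v<1$, the probability
that $\sigma(\alpha_P)\le v\,\sigma(\alpha_0)$ is at most $v$. By
\eqref{eq:dist}, rotation invariance and \eqref{eq:reg}, it follows that
$\E|Y^r|=\E G(\alpha_P)\le2G(\alpha_0)$. The same holds for $aP'$, so
\begin{equation}\label{eq:vol}
\E|(Y\cup Z)^r|\le4G(\alpha_0).
\end{equation}

\smallskip
\textbf{Step IV: near ties.}
Fix $\theta$. With probability $e^{-1/2}-e^{-1}$, the process $P'$ has a
nearest point $\zeta$ to $\theta$, and $\alpha=\nr{\theta-\zeta}$
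satisfies $\sigma(\alpha_0)/2\le\sigma(\alpha)\le\sigma(\alpha_0)$.
Condition on such a $P'$. By \eqref{eq:cap},
$\alpha_0/2\le\alpha\le\alpha_0$. Let $\zeta^\perp$ be the component of
$\zeta$ orthogonal to $\theta$. Define
$\alpha_1=\alpha\,(1+t/(Lkb^2))^{1/2}\le1$ and the half-shell
$$\Theta=\{\eta\in S^{k-1}\,;\ \alpha<\nr{\theta-\eta}<\alpha_1,\
\sca\eta{\zeta^\perp}\le0\}.$$
By \eqref{eq:cap}, the mean number of points of $P$ in $\Theta$ is
$$\frac{\sigma(\alpha_1)-\sigma(\alpha)}{2\sigma(\alpha_0)}\ge
\frac14\Big[\Big(1+\frac t{Lkb^2}\Big)^{k/4}-1\Big]\ge\frac t{32Lb^2}.$$
For $\eta\in\Theta$ we have $\nr{\eta-\zeta}\ge\nr{\zeta^\perp}
=\alpha\sqrt{1-\alpha^2/4}>\alpha_0/4$. So $\Theta$ is disjoint from the
cap of radius $\alpha_0/4$ around $\zeta$, as well as from the cap of
radius $\alpha$ around $\theta$. The process $P$ misses these two caps
with probability at least $e^{-2}$. Independently, it meets $\Theta$
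with probability at least $ct/b^2$.

Suppose both events occur. Then $a\zeta\in Z$. By \eqref{eq:dist}, every
$x\in U\cap\Omega(\alpha_0)$ with direction $\theta$ satisfies
$d_Z(x)=\nr{x-a\zeta}\le r$ and
$$0<d_Y(x)^2-d_Z(x)^2\le sa(\alpha_1^2-\alpha^2)
\le\frac{\rho t}{16\sqrt k}\le\frac{r\eps}{16}.$$
Since $d_Y(x)+d_Z(x)\ge r/4$, such a point lies in $T(Y,Z)$. Fubini's
theorem and \eqref{eq:U} now give $\E|T(Y,Z)|\ge c\,(t/b^2)\,G(\alpha_0)$.
In view of \eqref{eq:vol}, after decreasing $c$, some realisation
satisfies $|T(Y,Z)|>c\,(t/b^2)\,|(Y\cup Z)^r|$. The inequality being
strict, $Y$ and $Z$ are nonempty.
\end{proof}

\section{Sharp stability of boundary and curvature measures}

\begin{theorem}\label{th:main}
Let $\rho$ and $t$ be given by \eqref{eq:param}, and let $\omega$ be the
supremum of $\W_q(\beta_{K,r},\beta_{K',r})$ over all pairs satisfying
\eqref{H}. Then
$$c\,\big(\eps+\rho\sqrt t+D\,t^{1/q}\big)\le\omega\le
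C\,\big(\eps+\rho\sqrt t+D\,t^{1/q}\big).$$
The lower bound still holds if $K$ is required to be a finite subset of
a $k$-dimensional subspace.
\end{theorem}

\begin{proof}
\emph{Upper bound.} If $t=1$, use $\omega\le D+\eps$. If $t<1$, then
$\rho\sqrt{kn}\,\eps=\rho^2t\ge\eps^2$. By theorem \ref{th:proj}, the mean
of $\nr{p_K-p_{K'}}^2$ on $K^r$ is at most $C\rho^2t$. For $q\le2$, the
mean of the $q$-th power is then at most $(C\rho^2t)^{q/2}$. For $q\ge2$
it is at most $(D+\eps)^{q-2}C\rho^2t\le C(D+\eps)^qt$. Corollary
\ref{cor:coupling} concludes in both cases.

\emph{Lower bound.} Moving a single point shows that $\omega\ge\eps$.
Take the sets of proposition \ref{prop:random}, and put $\ell=c\rho b$ and
$m_0=ct/b^2\le1$. Lemma \ref{lem:thick} gives
$\omega\ge(\ell-\eps)_+m_0^{1/q}$. Adding the two bounds,
$2\omega\ge\ell m_0^{1/q}$, that is
$$\omega\ge c\rho b\,(t/b^2)^{1/q}\qquad(\sqrt t\le b\le1).$$
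The choice $b=\sqrt t$ gives $\omega\ge c\rho\sqrt t$. The choice $b=1$
gives $\omega\ge c\rho\,t^{1/q}$, which finishes the proof if $\rho=D$.

It remains to show that $\omega\ge cDt^{1/q}$ when $\rho<D$, in which
case $t=\min(1,n\eps/r)$. We may assume that $D>\eps$. Use lemma
\ref{lem:thick} with $Y=\{0\}$ and $Z=\{De_1\}$. The set $K'^r\setminus
K^r$ contains the half-shell $\{r<\nr x\le r+\eps,\ x_1\le0\}$, whose
volume is at least $\frac12t|B_r|\ge\frac14t|K^r|$. Since
$\mu_{K',r}(Z)\le\mu_{K,r}(Z)=|K^r|/2$, we get
$$m\ge\frac12-\frac1{2(1+t/4)}\ge\frac t{10}.$$
As above, $2\omega\ge D\,(t/10)^{1/q}$.
\end{proof}

In the form \eqref{eq:old}, the estimate reads as follows.

\begin{corollary}\label{cor:bl}
If $K$ has intrinsic dimension at most $k$ and $d_H(K,K')\le\eps\le r/n$,
then
$$\dbL(\mu_{K,r},\mu_{K',r})\le C\,|K^r|\,\big(\sqrt{kr\eps}+n\eps/r\big).$$
\end{corollary}

\begin{proof}
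The left side is at most $\int_{K^r}\nr{p_K-p_{K'}}+|K^r\Delta K'^r|$.
Theorem \ref{th:proj} bounds the integral. By lemma \ref{lem:kneser},
$|K^r\Delta K'^r|\le|K^{r+\eps}|-|K^{r-\eps}|\le3(n\eps/r)|K^r|$.
\end{proof}

Since $|K^r|\le\mathcal N(K,r)\,|B_{2r}|$, the case $k=n$ gives back
\eqref{eq:old} for $\eps\le r/n$, without the term $\diam K$. The
generalised curvature measures of \cite{CCM} are linear combinations of
the measures $\mu_{K,r}$ at $n+1$ fixed scales, with coefficients that do
not depend on $K$. They coincide with Federer's when the reach of $K$
exceeds these scales. Corollary \ref{cor:bl} applies to them term by
term.

\subsubsection*{When both sets have low intrinsic dimension}

The examples above thicken points in all $n$ directions. This cannot
happen when $K'$ is a subset of $K$, or a cloud of at most $3^k$ points.
In such cases the number $n$ in the definition of $t$ can be replaced by
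an intrinsic quantity.

\begin{theorem}\label{th:both}
Assume \eqref{H}, and that $K'$ also has intrinsic dimension at most
$k$. Put $\nu=k\log(3+\rho/\eps)$ and
$t'=\min(1,\sqrt{k\nu}\,\eps/\rho)$. Then
$$\W_q(\beta_{K,r},\beta_{K',r})\le
C\,\big(\eps+\rho\sqrt{t'}+D\,t'^{1/q}\big).$$
\end{theorem}

\begin{proof}
Since $\W_q\le D+\eps$, we may assume that $t'$ is less than a small
absolute constant. Normalise as in section 2. Then $\eps\le\rho$,
$e^{-\nu}\le\eps/\rho\le t'$, and $\eps\sqrt\nu=\rho t'/\sqrt k\le t'$.

We first show that $w$ is typically of order $\eps\sqrt\nu$. Let $J=K\cup
K'$, and put
$$A_i=(J-y_i)\cap B_{2\rho},\qquad
A_i'=\{z-z'\,;\ z\in y_i+A_i,\ z'\in J,\ \nr{z-z'}\le\eps\}.$$
The sets $y_i+A_i$ cover $J$, and $A_i$ is $(k+1,2\rho)$-small. For
$a\le\eps$, the set $J\cap(y_i+B_{3\rho})$ is covered by $2(18\rho/a)^k$
balls of radius $a/2$. So $A_i'$ is covered by
$4(18\rho/a)^{2k}\le(3\eps/a)^{C\nu}$ balls of radius $a$, and is
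$(C\nu,\eps)$-small. Let $x\in J^R$ have a nearest point $z\in y_i+A_i$ in
$J$. Choose $z'\in J$ within $\eps$ of $z$, such that $\{z,z'\}$ meets
both $K$ and $K'$. Then
$$|w(x)|\le\tfrac12\nr{x-z'}^2-\tfrac12\nr{x-z}^2
\le h_{A_i'}(x-y_i)+3\rho\eps .$$
Lemmas \ref{lem:exp} and \ref{lem:H}, with $\lambda=\sqrt\nu/\eps$, give
$$\int_{J^R}e^{\lambda|w|}\le e^{C\nu}M|B_R|\le e^{C_1\nu}|K^r|$$
for an absolute constant $C_1$. Put $\delta=(C_1+1)\eps\sqrt\nu$, so that
$\delta\le Ct'\le1/2$, and $N=\{x\in J^R\,;\ |w|\ge\delta\}$. By the
inequalities of Markov and Jensen,
$$|N|\le t'|K^r|,\qquad\int_{K^R}|w|\le C\delta|K^r| .$$
Since $K^r\Delta K'^r\subseteq N\cup\{|d_K^2-n|\le2\delta\}$, lemma
\ref{lem:kneser} shows that the distance $\tau$ of corollary
\ref{cor:coupling} is at most $Ct'$.

Let $\bar w$ be $w$ truncated to $[-\delta,\delta]$. Let $\chi$ be equal
to $1$ up to $n+\frac12$, to $0$ from $n+\frac32$ on, and affine in
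between. Then $\chi(d_K^2-\bar w)$ equals $1$ on $K^r$ and $0$ outside
$K^R$. Put $\varphi=(\bar w+\delta)\chi(d_K^2-\bar w)$. By \eqref{eq:uw},
almost everywhere on $K^R$,
$$\sca{\nabla\varphi}{\nabla w}\ge
\begin{cases}
\chi(u)\nr{\nabla w}^2-4\delta|w|&\text{outside }N,\\
-2\delta\nr{\nabla w}^2-4\delta|w|&\text{on }N.
\end{cases}$$
Inequality \eqref{eq:one} and theorem \ref{th:growth} therefore give
\begin{align*}
\int_{K^r\setminus N}\nr{p_K-p_{K'}}^2
&\le2\delta\Lambda_K(K^R)+4\delta\int_{K^R}|w|+2\delta(D+\eps)^2|N|\\
&\le C\big(\rho^2t'+(D+\eps)^2t'^2\big)|K^r| .
\end{align*}
On $N$ we use $\nr{p_K-p_{K'}}\le D+\eps$. The conclusion follows from
corollary \ref{cor:coupling}, treating $q\le2$ and $q\ge2$ as in the
proof of theorem \ref{th:main}.
\end{proof}

\begin{remark}
By theorem \ref{th:main} with $n=k$, a bound that depends only on
$k,\rho,D,\eps$ and $q$ can improve on theorem \ref{th:both} at most by
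removing the logarithm from $\nu$. We do not settle here whether this
logarithm is needed.
\end{remark}

\end{document}
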